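\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Kb}{\overline K}
\newcommand{\DCF}{\mathrm{DCF}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ger}{Ger}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
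\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\inn}{int}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1}:}

\title{Galois cohomology of non-split generalised imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sustretov used second Galois cohomology to classify connected definable
groupoids that are Abelian and become eliminable and split over the
algebraic closure of the parameters. We extend his theorem to non-split
and non-Abelian groupoids in an arbitrary theory. Two correction terms
appear, and both are necessary. For ordinary differentially closed
fields, where splitting fails, we prove that the classification of
Abelian groupoids holds with no further hypothesis and no correction,
and that every generalised imaginary sort, Abelian or not, is
interpretable in a finite one. With several derivations, Galois
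cohomology accounts for exactly the torsion classes.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $K$ be a definably closed set in a theory that eliminates
imaginaries, let $\Kb=\acl(K)$, and let $\Gamma_K=\Aut(\Kb/K)$ be
Poizat's Galois group \cite{poizat}. Hrushovski \cite{hru} attached to a
$K$-definable groupoid a generalised imaginary sort, which may be viewed
as a freely adjoined torsor of the groupoid. The groupoid is eliminable
if it already has a $K$-definable torsor. Sustretov
\cite[Theorem~3.3]{sus} proved that connected groupoids with Abelian
vertex group $A$ are classified by $H^2(\Gamma_K,A(\Kb))$, provided
that they are eliminable over $\Kb$ and that their torsors split over
$\Kb$.

Both provisos hold when $\Kb$ is a model. Otherwise they are serious
restrictions. In the theory $\DCF_0$ of differentially closed fields,
splitting fails already for the additive group of constants over
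$\Q(t)$, because its torsor $\{y\mid y'=1/t\}$ has no algebraic point.
A definable groupoid in $\DCF_0$ need not have an object in $\Kb$
either, so there is no evident reason for it to be eliminable over
$\Kb$.

The correspondence between groupoids and covers has since been
developed by Haykazyan and Moosa \cite{hm} and by Kamensky \cite{kam}.
The definable Galois cohomology of Pillay \cite{pil-gal}, which
generalises Kolchin's constrained cohomology \cite{kol}, does handle
torsors without algebraic points. Le\'on S\'anchez, Meretzky and Pillay
have supplied it with exact sequences and comparison theorems
\cite{lmp,mer1,lm,mer2}, but these concern degrees zero and one. In
degree two, Hoobler \cite{hoob} showed that for one derivation the
differential Brauer group is the usual one. A related existence theorem
is due to Wibmer \cite{wib} (see also \cite{ln}): for one parametric
derivation, parameterised Picard--Vessiot extensions exist as soon as
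the constants are algebraically closed. We know of no result in degree
two for arbitrary differential algebraic groups.

In Section~\ref{sec:gal} we work in an arbitrary theory. We show that
non-Abelian Galois 2-cocycles classify connected groupoids together
with a Galois-invariant class of torsors over $\Kb$
(Theorem~\ref{nonab}). For Abelian $A$ we describe all groupoids that
are eliminable over $\Kb$ by an exact sequence (Theorem~\ref{exact}).
It reduces to Sustretov's bijection in the split case. In general the
map from $H^2(\Gamma_K,A(\Kb))$ need be neither injective nor surjective
(Proposition~\ref{examples}). The methods of this section are those of
Giraud \cite{gir} and Springer \cite{spr}.

Our main results, in Section~\ref{sec:dcf}, remove the eliminability
hypothesis as well in $\DCF_0$. We prove that every connected
$K$-definable groupoid, whatever its vertex group, is eliminable over
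$\Kb$ and, up to Morita equivalence, has a finite connected
$K$-definable subgroupoid (Theorem~\ref{main}). Hence all generalised
imaginary sorts are interpretable in finite ones, and all connected
groupoids over $K$ are eliminable if and only if $\Gamma_K$ has
cohomological dimension at most one. These are differential versions of
theorems of Springer and Grothendieck on algebraic groups \cite{spr}. We
then show that for every differential field $K$ and every
$K$-definable Abelian group $A$, the group $H^2(\Gamma_K,A(\Kb))$
classifies \emph{all} connected groupoids banded by $A$
(Theorem~\ref{class}). For several commuting derivations it is the
torsion subgroup of the group of classes, and we identify a complement.
Section~\ref{sec:two} shows that for two derivations the complement can
be non-zero.

The published results that we use are stated in the Appendix.

\section{Definable groupoids}

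We work in a monster model $\U$ of a complete theory
$T=T^{\mathrm{eq}}$, so that quotients and finite disjoint unions of
definable sets are definable. The set $K$ is small and definably closed.
A finite Galois extension of $K$ is a $\Gamma_K$-stable set
$L=\dcl(K\ell)$ with $\ell\in\Kb$.

\subsection{Torsors and Morita equivalence}

A groupoid $X$ has objects $X_0$, arrows $X_1$ and vertex groups
$G_x=\Mor(x,x)$. An arrow $f\colon x\to y$ gives an isomorphism
$c_f\colon G_x\to G_y$, $g\mapsto fgf^{-1}$. We call $X$
\emph{connected} if $X_0$ and all the sets $\Mor(x,y)$ are non-empty.
Except in Corollary~\ref{finite-sorts}, all groupoids are connected.

\begin{defn}[Torsor]
An \emph{$X$-torsor} is a definable family $P=(P_x)_{x\in X_0}$ of
non-empty sets with a definable action of $X$, such that for $u\in P_x$
and $v\in P_y$ exactly one arrow $f$ satisfies $fu=v$. We say that $X$
is \emph{eliminable over $L$} if it has an $L$-definable torsor, and
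omit $L$ when $L=K$.
\end{defn}

Two $K$-definable groupoids are \emph{Morita equivalent} if there is a
$K$-definable bitorsor between them \cite[\S2.2]{sus}. Such a bitorsor
identifies their categories of $L$-definable torsors for all
$L\supseteq K$. For example, $X$ is Morita equivalent to its pull-back
along any $K$-definable map $S\to X_0$ with $S\neq\emptyset$. A
$K$-definable functor $X\to Y$ takes an $X$-torsor $P$ to the
$Y$-torsor $(Y_1\times_{Y_0}P)/X$.

An isomorphism of torsors $P\to Q$ is determined by the image of one
point, which can be chosen freely in the appropriate fibre. So
$\Isom(P,Q)=(P\times_{X_0}Q)/X$ is a definable set. Given a non-empty
$K$-definable family $(P_o)_{o\in O}$ of torsors, we write $X[P]$ for
the groupoid with objects $O$ and arrows $\Isom(P_o,P_{o'})$. It is
Morita equivalent to $X$, with bitorsor $\bigsqcup P_o$.

\subsection{Extension of vertex groups}

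The next construction is a form of one in \cite[\S2]{hru}. We write
$\inn(h)$ for conjugation by a group element $h$.

\begin{defn}[$X$-group]
An \emph{$X$-group} is a $K$-definable family of groups $H_x$,
homomorphisms $\rho_x\colon G_x\to H_x$, and isomorphisms
$f_*\colon H_x\to H_y$ for $f\colon x\to y$, such that
$$
(f'f)_*=f'_*f_*,\qquad f_*\rho_x=\rho_yc_f,\qquad
g_*=\inn(\rho_x(g))\quad(g\in G_x).
$$
The groupoid $X^H$ has objects $X_0$. Its arrows $x\to y$ are the
classes $[h,f]$ of pairs in $H_y\times\Mor(x,y)$ under
$(h\rho_y(g),f)\sim(h,gf)$, composed by
$[h',f'][h,f]=[h'f'_*(h),f'f]$.
\end{defn}

The three identities make composition well defined. The vertex groups
of $X^H$ are the $H_x$, and $c_{[h,f]}=\inn(h)f_*$. The map
$f\mapsto[1,f]$ is a functor $X\to X^H$, injective if the $\rho_x$ are.

\subsection{Generic torsors}

In the spirit of Weil's group chunk theorem, it is enough to construct
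a torsor generically.

\begin{lemma}\label{generic}
Let $X$ and a group $B$ be $K$-definable, and let $p$ be a
$K$-definable global type on $X_0$. Suppose that formulas over $K$
define, for every Morley sequence $(a,b,c)$ of $p$ over $K$, a
$G_a$-$B$-bitorsor $R_a$ and a map $\Mor(a,b)\times R_a\to R_b$,
$(f,u)\mapsto fu$, such that
$$
(gfg')(u\beta)=g(f(g'u))\beta,\qquad f'(fu)=(f'f)u
$$
for $g\in G_b$, $g'\in G_a$, $\beta\in B$ and $f'\colon b\to c$. Then
$X$ has a $K$-definable torsor $P$ with a commuting $K$-definable right
action of $B$, such that $P_a$ and $R_a$ are definably isomorphic
bitorsors for $a\models p|K$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $a\in X_0$ such that the formulas have the stated
properties on $(a,b,c)$ when $(b,c)$ is a Morley sequence of $p$ over
$Ka$. It is $K$-definable and belongs to $p$. For $a\in S$ the sets
$P^a_x=\Mor(a,x)\times^{G_a}R_a$ form an $X$-torsor $P^a$ with a right
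action of $B$. For $b\models p|Ka$ define a $B$-equivariant isomorphism
$$
\iota_{ab}\colon P^a\to P^b,\qquad [h,u]\mapsto[hf^{-1},fu].
$$
It does not depend on the choice of $f\colon a\to b$, and
$\iota_{bc}\iota_{ab}=\iota_{ac}$ for $c\models p|Kab$.

For any $a,a'\in S$ put $j_{aa'}=\iota_{a'b}^{-1}\iota_{ab}$, where
$b\models p|Kaa'$. Two choices $b,b'$ give the same map as any
$c\models p|Kaa'bb'$, so $j_{aa'}$ is independent of $b$. As $p$ is
$K$-definable, so is the family $(j_{aa'})$. Clearly
$j_{a'a''}j_{aa'}=j_{aa''}$. Let $P$ be the quotient of
$\bigsqcup_{a\in S}P^a$ by these identifications.
\end{proof}

\section{Galois cohomology}\label{sec:gal}

\begin{defn}[Galois cocycle, cf.\ \cite{spr}]
A \emph{Galois cocycle} consists of a finite Galois extension $L$ of
$K$, an $L$-definable group $G$, $L$-definable isomorphisms
$\varphi_\sigma\colon\sigma G\to G$ and elements
$h_{\sigma,\tau}\in G(L)$, for $\sigma,\tau\in\Gal(L/K)$. We require
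$\varphi_1=\mathrm{id}$, $h_{1,\sigma}=h_{\sigma,1}=1$ and
\begin{equation}\label{cocycle}
\varphi_\sigma\circ\sigma(\varphi_\tau)=\inn(h_{\sigma,\tau})\circ\varphi_{\sigma\tau},
\qquad
\varphi_\sigma(\sigma h_{\tau,\upsilon})\,h_{\sigma,\tau\upsilon}
=h_{\sigma,\tau}\,h_{\sigma\tau,\upsilon}.
\end{equation}
Equivalence of cocycles is generated by inflation to a larger $L$,
transport along an $L$-definable isomorphism $G\to G'$, and the
substitutions
\begin{equation}\label{cobound}
\varphi'_\sigma=\inn(b_\sigma)\circ\varphi_\sigma,\qquad
h'_{\sigma,\tau}=b_\sigma\,\varphi_\sigma(\sigma b_\tau)\,h_{\sigma,\tau}\,b_{\sigma\tau}^{-1}
\qquad(b_\sigma\in G(L),\ b_1=1).
\end{equation}
A class is \emph{neutral} if it contains a cocycle with $h=1$.
\end{defn}

A \emph{marking} of a $K$-definable groupoid is a $\Kb$-isomorphism
class of $\Kb$-definable torsors that is fixed by $\Gamma_K$.

\begin{thm}\label{nonab}
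Morita equivalence classes of marked connected $K$-definable groupoids
correspond bijectively to classes of Galois cocycles. The class is
neutral if and only if the marking contains a $K$-definable torsor.
\end{thm}

\begin{proof}
\step{1} from groupoids to cocycles.
Choose $P$ in the marking. For a large enough finite Galois extension
$L=\dcl(K\ell)$, the torsor $P$ is $L$-definable and there are
$L$-definable isomorphisms $u_\sigma\colon\sigma P\to P$ with
$u_1=\mathrm{id}$. Put
$$
G=\Aut(P),\qquad\varphi_\sigma(g)=u_\sigma gu_\sigma^{-1},\qquad
h_{\sigma,\tau}=u_\sigma\,\sigma(u_\tau)\,u_{\sigma\tau}^{-1}.
$$
The first identity in \eqref{cocycle} is immediate. The second comes
from the two bracketings of
$u_\sigma\,\sigma(u_\tau)\,\sigma\tau(u_\upsilon)$. Enlarging $L$
inflates the cocycle, changing $P$ transports it, and replacing
$u_\sigma$ by $b_\sigma u_\sigma$ gives \eqref{cobound}. Only the
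category of torsors with its Galois action was used, so the class is a
Morita invariant of the marked groupoid.

\step{2} from cocycles to groupoids.
Take the conjugates of $\ell$ as objects. The arrows
$\sigma\tau\ell\to\sigma\ell$ form a copy of $\sigma G$, whose elements
we write as $g\cdot\sigma(u_\tau)$. Compose them by
$$
(g\cdot\sigma(u_\tau))\circ(g'\cdot\sigma\tau(u_\upsilon))
=g\;\sigma(\varphi_\tau)(g')\;\sigma(h_{\tau,\upsilon})\cdot\sigma(u_{\tau\upsilon}).
$$
This is associative by \eqref{cocycle} and has identities. Composition
with any arrow is bijective, so we have a groupoid. It is definable and
$\Aut(\U/K)$-invariant, hence $K$-definable. Its objects are joined by
arrows defined over $L$, so $\Mor(\ell,-)$ gives a marking. Inflation
replaces the groupoid by a pull-back, and the other two operations
replace it by an isomorphic one.

\step{3} the constructions are mutually inverse.
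Applied to $\Mor(\ell,-)$ and the isomorphisms induced by the arrows
$u_\sigma$, Step~1 returns the cocycle. Applied to the cocycle of
$(X,P)$, Step~2 returns $X[P]$ for the family
$P_{\sigma\ell}=\sigma P$, and the equivalence of $X[P]$ with $X$ takes
$\Mor(\ell,-)$ to $P$.

\step{4} neutral classes.
If $P$ is $K$-definable, take $u_\sigma=\mathrm{id}$. Conversely, by
Step~3 we may assume $h=1$. The maps
$\sigma(u_\tau)\colon\sigma\tau P\to\sigma P$ then form a commuting
$K$-definable system. The quotient of $\bigsqcup\sigma P$ by this system
is a $K$-definable torsor, isomorphic to $P$ over $L$.
\end{proof}

A groupoid may have no marking or several. To classify unmarked
groupoids we fix the band.

\begin{defn}[Bands]
A groupoid \emph{with the band of $X$} is a connected $K$-definable
groupoid $X'$ together with a $K$-invariant orbit of definable
isomorphisms $G_x\to G'_{x'}$ under composition, on both sides, with the
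maps $c_f$. We consider these up to Morita equivalences that respect
the orbit. The maps $c_f$ identify the centres of the $G_x$ with one
$K$-definable Abelian group, the \emph{centre} of $X$.

Let $A$ be a $K$-definable Abelian group. A groupoid is \emph{banded by
$A$} if it has the band of the one-object groupoid $A$. We write
$\Ger(K,A)$ for the set of classes of such groupoids, and
$\Ger(\Kb/K,A)$ for the classes that are eliminable over $\Kb$. We
write $\Tors(K,A)$ for the group of $K$-definable principal homogeneous
spaces of $A$, up to $K$-definable isomorphism.
\end{defn}

\begin{thm}\label{exact}
Let $A$ be a $K$-definable Abelian group. Then $\Ger(K,A)$ is an Abelian
group, whose zero is the class of the eliminable groupoids, and there is
a natural exact sequence
\begin{multline*}
\Tors(K,A)\to\Tors(\Kb,A)^{\Gamma_K}\to H^2(\Gamma_K,A(\Kb))
\xrightarrow{\ e\ }\Ger(\Kb/K,A)\\
\to H^1(\Gamma_K,\Tors(\Kb,A))\to H^3(\Gamma_K,A(\Kb)).
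\end{multline*}
If $X$ is any connected $K$-definable groupoid with centre $A$, then
$\Ger(K,A)$ acts simply transitively on the classes of groupoids with
the band of $X$.
\end{thm}

\begin{proof}
\step{1} groupoids as gerbes.
Let $\D_K$ be the site of $K$-definable sets and maps, with finite
jointly surjective families as coverings. Representable presheaves are
sheaves. Suppose a sheaf $F$ over $S$ becomes representable after a
surjection $S'\to S$. Then $F$ is the quotient of the definable set
$F\times_SS'$ by a definable equivalence relation, so it is
representable. Hence $H^1(\D_K,A)=\Tors(K,A)$.

The definable families of torsors of a connected groupoid form a gerbe
on $\D_K$. Conversely, take a gerbe whose automorphism sheaves are
locally representable. It has an object $\xi$ over some non-empty $S$.
The sheaf $\Isom(\mathrm{pr}_1^*\xi,\mathrm{pr}_2^*\xi)$ on $S^2$ is
locally representable, hence representable. It is the set of arrows of
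a connected $K$-definable groupoid on $S$, whose gerbe of torsors is the
given one. Equivalences of gerbes correspond to bitorsors, by taking the
image of the family $(\Mor(x,-))_x$. Fact~\ref{giraud} now gives
$H^2(\D_K,A)=\Ger(K,A)$, the description of its zero, and the last
assertion.

\step{2} the spectral sequence.
By the Galois correspondence \cite{poizat}, the finite sets in $\D_K$
form a category equivalent to that of finite continuous
$\Gamma_K$-sets. Its inclusion in $\D_K$ preserves finite limits and
coverings. It therefore defines a morphism $\epsilon$ from the topos of
sheaves on $\D_K$ to that of continuous $\Gamma_K$-sets.

Let $O$ be the orbit of a generator $\ell$ of a finite Galois extension
$L$. Taking the fibre at $\ell$ identifies $\D_K/O$ with $\D_L$. So
$R^q\epsilon_*A$ is the module $\varinjlim_LH^q(\D_L,A)$. A formula has
finitely many parameters, so by Step~1 this module is $A(\Kb)$,
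$\Tors(\Kb,A)$ and $\Ger(\Kb,A)$ for $q=0,1,2$. The Leray spectral
sequence
$E_2^{pq}=H^p(\Gamma_K,R^q\epsilon_*A)\Rightarrow H^{p+q}(\D_K,A)$ has
the exact sequence of low degree terms
$$
H^1\to E_2^{01}\to E_2^{20}\to\ker(H^2\to E_2^{02})\to E_2^{11}\to E_2^{30},
$$
which is the one in the statement.
\end{proof}

\begin{rem}
In Steps~1 and~4 of the proof of \cite[Theorem~3.3]{sus}, splitting
serves to make any two $\Kb$-definable torsors isomorphic over $\Kb$.
This is the condition $\Tors(\Kb,A)=0$, and we understand splitting in
this sense. Under it $e$ is bijective, which is Sustretov's theorem,
with the banding taken as part of the data. Merely having a torsor with
a point in $\Kb$ is weaker: if $X$ has a $\Kb$-definable torsor, and $P$
is the family of its conjugates, then $X[P]$ has this property.
\end{rem}

\begin{cor}
Suppose that $A$ has a divisible $K$-definable subgroup $A^0$ of finite
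index, and that its $n$-torsion $A[n]$ is finite for all $n\geq1$.
Suppose that $\Ger(\Kb,F)=0$ for all finite Abelian $\Kb$-definable
groups $F$. Then the image of $e$, the group $\Ger(\Kb/K,A)$ and the
torsion subgroup of $\Ger(K,A)$ coincide.
\end{cor}

\begin{proof}
Work on $\D_{\Kb}$, where finite Abelian groups have $H^1=H^2=0$. If
$r=[A:A^0]$ then $A=A^0+A[r]$. Since $A^0\subseteq nA$, the group $A/nA$
is finite and $A(\Kb)$ maps onto it. Consider the long exact sequences
of $A[n]\to A\to nA$ and $nA\to A\to A/nA$. They show that
multiplication by $n$ is bijective on $\Tors(\Kb,A)$ and injective on
$\Ger(\Kb,A)$. By the first property $H^1(\Gamma_K,\Tors(\Kb,A))=0$, so
$e$ is onto and $\Ger(\Kb/K,A)$ is torsion. By the second, every torsion
class vanishes over $\Kb$.
\end{proof}

\begin{prop}\label{examples}
The map $e$ can fail to be injective, and it can fail to be surjective.
\end{prop}

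\begin{proof}
Start with an algebraically closed field $\Omega$ with the elements of
$K=\R$ named, and let $A=\G_m$. Adjoin a torsor of a $K$-definable
groupoid banded by a torus $S$. By \cite[\S3]{hru}, $\Omega$ is stably
embedded with no new structure, and the automorphism group over
$\Omega$ is $S(\Omega)$. This group is divisible, so it fixes every
algebraic imaginary. Hence $\Kb=\dcl(\C)$ and $\Gamma_K=\Z/2$ in the
expansion too.

First take the groupoid $e(\alpha)$, where $\alpha$ is the non-zero
element of $H^2(\Z/2,\C^\times)$. It is eliminable in the expansion, so
there $e(\alpha)=0$ by naturality.

Next take the one-object groupoid of the circle group $S$, so that the
new sort is a principal homogeneous space $P$ of $S$. The automorphism
group $S(\Omega)$ acts definably on any $\Kb$-definable $\G_m$-torsor,
and so acts through an algebraic character. If the character is
trivial, the torsor lies in $\dcl(\Omega)$ and has a point over $\C$.
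Every character is obtained by pushing $P$ forward. Thus
$\Tors(\Kb,\G_m)$ is the character group of $S$, namely $\Z$ with the
sign action, and its $H^1$ is $\Z/2$. But
$H^3(\Z/2,\C^\times)=H^1(\Z/2,\C^\times)=0$. So $e$ has cokernel $\Z/2$.
\end{proof}

\section{Differentially closed fields}\label{sec:dcf}

From now on $\U$ is a differentially closed field of characteristic
zero with $m$ commuting derivations, and $K$ is a differential subfield.
\emph{Field-definable} means definable, with parameters, in the pure
field $\U$. An $L$-definable set that is field-definable is
field-definable over the differential field $L$, since $\Aut(\U/L)$
fixes its canonical parameter. We identify field-definable groups and
homomorphisms with algebraic ones.

\subsection{Groupoids of algebraic type}

\begin{defn}[Algebraic type]
A connected $K$-definable groupoid is \emph{of algebraic type} if its
vertex groups are identified, by a $K$-definable family of isomorphisms,
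with field-definable groups in such a way that each $c_f$ is
field-definable.
\end{defn}

Nothing is assumed here about the set of objects. We will use the
following observation several times. Suppose that $\Mor(x,y)$,
$\Mor(y,z)$ and $\Mor(x,z)$ are identified with field-definable left
principal homogeneous spaces of $G_y$, $G_z$ and $G_z$. Then
composition is field-definable, because after fixing two arrows $f,f'$
it reads
\begin{equation}\label{comp}
(g'f')(gf)=g'\,c_{f'}(g)\,f'f.
\end{equation}
The same holds for the right action of $G_x$ on $\Mor(x,y)$.

The next proposition is an analogue in degree two of Kolchin's theorem,
Fact~\ref{kolchin}. The idea, familiar from degree one, is to specialise
a generic object to an algebraic point while ignoring the derivations.

\begin{prop}\label{algtype}
Let $X$ be of algebraic type. There is a finite non-empty $K$-definable
family $(P_o)_{o\in O}$ of $X$-torsors such that $X[P]$ is
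$K$-definably isomorphic to a field-definable groupoid. In particular
$X$ is eliminable over $\Kb$.
\end{prop}

\begin{proof}
\step{1} a torsor over $k=\Kb$.
Let $p$ be the global non-forking extension of a complete type over $k$
on $X_0$. It is $k$-definable. Let $(a_0,\dots,a_3)$ be a Morley
sequence of $p$ over $k$. By Fact~\ref{kolchin}, $\Mor(a_0,a_1)$ is
isomorphic over $k\langle a_0,a_1\rangle$ to a field-definable principal
homogeneous space of $G_{a_1}$. Make this identification for all
$\Mor(a_i,a_j)$, $i<j$, using the same formulas.

By \eqref{comp}, the right actions and the compositions become
field-definable, each over the differential field generated by $k$ and
the $a_i$ that it involves. Let $w_i$ list the derivatives of $a_i$ up
to a sufficiently high order. Then fixed field formulas over $k$ define
$G_{a_i}=G(w_i)$, the bitorsors $\Mor(a_i,a_j)=M(w_i,w_j)$, and the
compositions
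$$
M(w_j,w_l)\times M(w_i,w_j)\to M(w_i,w_l)\qquad(i<j<l),
$$
the last with parameters $w_i,w_j,w_l$.

Let $\theta(w,w_1,w_2,w_3)$ be the field formula which says the
following of these definitions, with $w$ in place of $w_0$:
\begin{itemize}
\item $G(w)$ is a group, and each $M(w,w_i)$ is a
  $G(w_i)$-$G(w)$-bitorsor;
\item the compositions $M(w_i,w_j)\times M(w,w_i)\to M(w,w_j)$,
  $1\leq i<j\leq3$, are maps satisfying the two identities of
  Lemma~\ref{generic}.
\end{itemize}
It holds for $w=w_0$. The tuples $w_0$ and $(w_1,w_2,w_3)$ are
independent in the pure field over its elementary substructure $k$. By
finite satisfiability, $\theta$ holds for some tuple $w$ from $k$.

Apply Lemma~\ref{generic} over $k$, with $B=G(w)$ and
$R_{a_i}=M(w,w_i)$. We get a $k$-definable torsor $P$, and an
identification of $\Aut(P)$ with the algebraic group $B$. For
$u\in P_x$ define the isomorphism $j_u\colon B\to G_x$ by
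$u\beta=j_u(\beta)u$. It is field-definable when $x=a_1$, since the
bitorsor $R_{a_1}$ is. As $j_{fu}=c_fj_u$, it is field-definable for all
$u$.

\step{2} descent to $K$.
The torsor $P$, the group $B$ and its action are defined over $K$ and a
tuple from $\Kb$. Let $O$ be the orbit of this tuple and
$(P_o,B_o)_{o\in O}$ the conjugate family. An isomorphism
$\alpha\colon P_o\to P_{o'}$ induces the map
$j_{\alpha u}^{-1}j_u\colon B_o\to B_{o'}$, so $X[P]$ is of algebraic
type.

For one pair $(o,o')$ in each $\Gamma_K$-orbit on $O^2$, use
Fact~\ref{kolchin} to identify $\Isom(P_o,P_{o'})$ over $K(o,o')$ with a
field-definable principal homogeneous space of $B_{o'}$. Use the
conjugate identifications for the other pairs. The resulting groupoid
is $K$-definably isomorphic to $X[P]$. It is field-definable by
\eqref{comp}, as $O$ is finite.
\end{proof}

\subsection{Algebraic hulls}

For one derivation we now present an arbitrary groupoid as the
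stabiliser of the origins in an affine action of a groupoid of algebraic
type. When the vertex groups have finite dimension, the action is the
gauge action given by the logarithmic derivative of an algebraic
$D$-group \cite{bui,pil-d}. The notation for prolongations is that of
Fact~\ref{prol}.

\begin{prop}\label{hull}
Let $m=1$ and let $X$ be a connected $K$-definable groupoid. After
replacing $X$ by a Morita equivalent groupoid, there are an $X$-group
$Z$ and a $K$-definable family $(V_x)$ of finite-dimensional $\U$-vector
spaces such that:
\begin{enumerate}
\item $X^Z$ is of algebraic type and $X\to X^Z$ is injective;
\item $X^Z$ acts $K$-definably on $(V_x)$ by affine maps, and each $Z_x$
  is transitive on $V_x$;
\item an arrow of $X^Z$ takes the origin to the origin if and only if it
  lies in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an object $x$ and put $G=G_x$. Consider definable embeddings
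$\rho\colon G\to H$ with Zariski dense image in an algebraic group. Call
$\rho$ \emph{invariant} if for all $\sigma\in\Aut(\U/K)$ and
$f\colon x\to\sigma x$ there is an algebraic homomorphism
$f_*\colon H\to\sigma H$ with $f_*\rho=\sigma(\rho)c_f$.

\step{1} an invariant embedding exists.
By Fact~\ref{pillay}, the connected component $G^0$ embeds definably in
an algebraic group. Since $G$ embeds definably in the wreath product of
$G^0$ with $G/G^0$, there is a definable embedding $\psi$ of $G$ in an
algebraic group. Let $\mathcal R$ be the set of all embeddings
$\sigma(\psi)c_f$ of $G$, with $\sigma$ and $f$ as above. It is closed
under the operations $\chi\mapsto\sigma(\chi)c_f$. For finite non-empty
$J\subseteq\mathcal R$, let $\rho_J\colon G\to H_J$ be the product of
the members of $J$, where $H_J$ is the Zariski closure of the image.

Let $g$ be generic in $G^0$ over $\U$, in an elementary extension. The
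group $\rho_J(G^0)$ is dense in $H_J^0$ and stabilises the Zariski locus
of $\rho_J(g)$. So $\U(\rho_J(g))$ is the function field of $H_J^0$. The
set $\mathcal R$ is contained in a definable family of maps. By
quantifier elimination there is therefore one $n$ such that all the
fields $\U(\rho_J(g))$ lie in $\U(g,g',\dots,g^{(n)})$. Their directed
union is then finitely generated over $\U$, and so equals one of them.
Also, $H_J$ has at most $[G:G^0]$ components.

Choose $J$ for which both the field and the number of components are
maximal. For $J'\supseteq J$ the surjection $H_{J'}\to H_J$ is
birational on identity components and bijective on the sets of
components. Hence it is an isomorphism. So every member of $\mathcal R$
is the composite of $\rho_J$ with an algebraic homomorphism. This
applies to the coordinates of $\sigma(\rho_J)c_f$, and by density the
resulting homomorphism takes $H_J$ into $\sigma H_J$. Thus $\rho_J$ is
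invariant.

\step{2} reduction to order one.
Given an invariant $\rho\colon G\to H$, let $Z\subseteq\tau H$ be the
Zariski closure of $\nabla\rho(G)$. We claim that $\rho$ can be chosen
so that
\begin{equation}\label{orderone}
\rho(G)=\{h\in H\mid\nabla h\in Z\}.
\end{equation}
Let $H'\subseteq\tau_nH$ be the Zariski closure of $\nabla_n\rho(G)$,
with $n$ so large that $\rho(G)=\nabla_n^{-1}(H')$. The embedding
$\nabla_n\rho\colon G\to H'$ is invariant, because $\tau_n$ is a functor
that commutes with automorphisms of $\U$. Over an affine chart of $H$,
its image consists of the points $(h_0,\dots,h_n)\in H'$ with
$h_i'=h_{i+1}$ for $i<n$. These equations are algebraic on $\tau H'$, so
they hold on the Zariski closure of $\nabla\nabla_n\rho(G)$. Hence
$\nabla_n\rho$ satisfies \eqref{orderone}, and we rename it $\rho$.

\step{3} the affine action.
Let $V$ be the kernel of $\pi\colon\tau H\to H$. It is a vector space,
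which we write multiplicatively, with origin $1$. The formula
$$
z*v=z\,v\,\nabla(\pi z)^{-1}=(zvz^{-1})\cdot\bigl(z\,\nabla(\pi z)^{-1}\bigr)
$$
defines an action of $Z$ on $V$. It is affine, since algebraic
homomorphisms of vector groups are linear in characteristic zero. By
\eqref{orderone} the stabiliser of $1$ is $\nabla\rho(G)$.

Let $v\in V$. Since $\pi(Z)=H$, the irreducible variety
$v^{-1}Z^0\subseteq\tau H^0$ projects onto $H^0$. By Fact~\ref{axiom}
there are $h\in H^0$ and $z\in Z^0$ with $\nabla h=v^{-1}z$. Then
$h=\pi z$ and $z*1=v$. So the action is transitive. It is here that a
single derivation is essential.

\step{4} spreading over the objects.
Let $\rho$ and $H$ be defined over a tuple $a$ that extends $x$, and let
$q=\tp(a/K)$. Each $b\models q$ gives an object $x_b$ and conjugates
$\rho_b,H_b,Z_b,V_b$. By invariance, for $b,c\models q$ and
$f\colon x_b\to x_c$ there is a pair of algebraic homomorphisms
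$f_*\colon H_b\to H_c$ and $\tau f_*\colon\tau H_b\to\tau H_c$ with
\begin{equation}\label{pair}
f_*\rho_b=\rho_cc_f,\qquad(\tau f_*)\nabla=\nabla f_*.
\end{equation}
The pair is unique by density. It is therefore functorial in $f$, and
for $g\in G_{x_b}$ and $c=b$ it is conjugation by
$(\rho_b(g),\nabla\rho_b(g))$. The map $\tau f_*$ lies over $f_*$, takes
$Z_b$ onto $Z_c$, and takes $V_b$ linearly onto $V_c$.

By compactness, all these pairs are instances of a single field
formula. They are defined uniformly over $K$, each being the unique
pair of homomorphisms given by an instance of it and satisfying
\eqref{pair}. This uniqueness, the properties just listed, the
injectivity of $\rho$ and the conclusions of Step~3 are first-order
statements about at most three realisations of $q$. So they hold on a
$K$-definable set $S\in q$.

Pull $X$ back to $S$. Then $(Z_b,\nabla\rho_b,\tau f_*)$ is an $X$-group
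satisfying~(1). Put $[z,f]*v=z*(\tau f_*)(v)$. This is well defined
because $\nabla\rho_b(g)$ acts on $V_b$ by conjugation. It is an action
of $X^Z$ because $\tau f_*$ is compatible with $\pi$ and $\nabla$.
Step~3 gives (2) and~(3).
\end{proof}

\subsection{Reduction to finite groupoids}

\begin{lemma}\label{affine}
Let $C$ be a non-empty $L$-definable set with an $L$-definable structure
of affine space of finite dimension $d$ over $\U$, where $L$ is a
differential field. Then $C$ has a point over $L$.
\end{lemma}

\begin{proof}
The affine frames of $C$ form an $L$-definable principal homogeneous
space of $\G_a^d\rtimes\mathrm{GL}_d$. It has a point over $L$ by
Fact~\ref{kolchin} and Hilbert's Theorem~90.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a connected $K$-definable groupoid in $\DCF_0$.
\begin{enumerate}
\item There is a connected groupoid $Y$ with finitely many objects,
  field-definable over $K$, such that for every differential field
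  $L\supseteq K$ the groupoid $X$ is eliminable over $L$ if and only if
  $Y$ is eliminable over $L$ in the pure field. In particular, $X$ is
  eliminable over $\Kb$.
\item $X$ is Morita equivalent to a groupoid that has a finite connected
  $K$-definable subgroupoid containing all its objects. In particular,
  $X$ has a marking, and so comes from a Galois cocycle.
\end{enumerate}
\end{thm}

\begin{proof}
Take $Z$ and $V=(V_x)$ from Proposition~\ref{hull}. Apply
Proposition~\ref{algtype} to $X^Z$ to get a family $(P_o)_{o\in O}$, and
let $Y$ be the field-definable copy of $X^Z[P]$.

\step{1} from torsors of $X^Z$ to torsors of $X$.
For an $X^Z$-torsor $R$ let $C(R)$ be the set of equivariant maps
$R\to V$. It is the definable set $(R\times_{X_0}V)/X^Z$. Evaluation at
$u\in R_x$ is a bijection $C(R)\to V_x$, and two such bijections differ
by an affine map. So $C(R)$ is an affine space, definable over the
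parameters of $R$ and functorial in $R$.

For $\omega\in C(R)$ put $R^\omega=\{u\mid\omega(u)\text{ is the origin}\}$.
Its fibres are non-empty by Proposition~\ref{hull}(2). By
Proposition~\ref{hull}(3) it is stable under $X$, and the arrow joining
two of its points lies in $X$. Thus $R^\omega$ is an $X$-torsor.

\step{2} proof of (1).
If $R$ is $L$-definable, Lemma~\ref{affine} gives an $L$-definable
$\omega$, and so an $L$-definable $X$-torsor. Conversely, $X$-torsors
push forward to $X^Z$. Hence $X$ is eliminable over $L$ if and only if
$Y$ has an $L$-definable torsor. The finitely many fibres of such a
torsor can be made field-definable by Fact~\ref{kolchin}, one
$\Gamma_L$-orbit at a time. The action of $Y$ is then field-definable as
in \eqref{comp}. Finally, $Y$ has an object $o$ in $\Kb$, and hence the
$\Kb$-definable torsor $\Mor(o,-)$.

\step{3} a finite group of symmetries.
Let $E$ be the group of bisections of $Y$, that is, of families
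$\beta=(\beta_o\colon P_o\to P_{s(o)})_{o\in O}$ of isomorphisms, where
$s$ is a permutation of $O$. It is interpretable over $K$ in the pure
field, so it is an algebraic group over $K$. The homomorphism
$\beta\mapsto s$ onto the symmetric group of $O$ is trivial on $E^0$. By
Fact~\ref{brion}, $E$ has a finite $K$-definable subgroup $F$ that is
transitive on $O$.

\step{4} proof of (2).
The group $F$ acts by affine maps on the $K$-definable affine space
$\prod_oC(P_o)$, through
$(\beta\omega)_{s(o)}=\omega_o\circ\beta_o^{-1}$. The barycentre of an
orbit is a fixed point. So the fixed points form a non-empty
$K$-definable affine subspace, and Lemma~\ref{affine} gives a fixed
point $\omega$ defined over $K$.

The sets $Q_o=P_o^{\omega_o}$ form a $K$-definable family of
$X$-torsors, and $\beta_o(Q_o)=Q_{s(o)}$ for $\beta\in F$. The
restrictions of these $\beta_o$ form a finite connected $K$-definable
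subgroupoid of $X[Q]$ with object set $O$. Its arrows lie in $\Kb$, so
the class of $Q_o$ is a marking.
\end{proof}

For a groupoid that is not necessarily connected, the generalised
imaginary sort adjoins one torsor for each connected component
\cite[\S2.1]{sus}. Call the sort \emph{finite} if each component has
finitely many arrows.

\begin{cor}\label{finite-sorts}
In $\DCF_0$, the generalised imaginary sort of any $K$-definable
groupoid is interpretable over $K$ in a finite one.
\end{cor}

\begin{proof}
Let $S$ be the definable set of components of the groupoid $X$. For
$s\in S$, Theorem~\ref{main} gives over $K\langle s\rangle$ a finite
family $Q_s$ of torsors of the component $X_s$ and a finite connected
subgroupoid $F_s\subseteq X_s[Q_s]$. These are first-order conditions,
so by compactness $Q_s$ and $F_s$ can be chosen $K$-definably in $s$. A
family of $F_s$-torsors then pushes forward $K$-definably to a family of
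$X_s$-torsors.
\end{proof}

\begin{cor}
In $\DCF_0$, all connected $K$-definable groupoids are eliminable if and
only if $\Gamma_K$ has cohomological dimension at most one. In that
case every $K$-definable homogeneous space of a $K$-definable group
receives a $K$-definable equivariant map from a $K$-definable principal
homogeneous space.
\end{cor}

\begin{proof}
Suppose that the dimension is at most one. By Theorem~\ref{main}(2) it
suffices to eliminate a finite connected groupoid. Fix an object $o$.
The pairs $(\sigma,f)$ with $\sigma\in\Gamma_K$ and
$f\colon\sigma o\to o$ form a profinite group under
$(\sigma,f)(\tau,g)=(\sigma\tau,f\,\sigma(g))$. Its projection onto
$\Gamma_K$ has a continuous homomorphic section by Fact~\ref{serre}. So
the cocycle of $\Mor(o,-)$ is neutral, and Theorem~\ref{nonab} applies.

Conversely, every finite $\Gamma_K$-module is a finite $K$-definable
group $A$. As $\Tors(\Kb,A)=0$, the group $H^2(\Gamma_K,A)$ embeds in
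$\Ger(K,A)=0$.

For the last assertion, note that a torsor of the groupoid of a
transitive action is a principal homogeneous space with an equivariant
map to the set acted on.
\end{proof}

\subsection{Classification}

Let $m$ be arbitrary and let $A$ be a $K$-definable Abelian group. By
Fact~\ref{pillay}, $A^0$ embeds $K$-definably and Zariski densely in a
connected commutative algebraic group $B^0$ over $K$. So $A^0[n]$ is
finite, $nA^0$ has the Morley rank of $A^0$, and $A^0$ is divisible. For
$r=[A:A^0]$ we get $A=A^0+A[r]$. Hence $A$ embeds $K$-definably and
densely in the algebraic group $B=(B^0\times A[r])/A^0[r]$.

\begin{thm}\label{class}
With this notation, $e$ is an isomorphism onto $\Ger(\Kb/K,A)$, and
$$
\Ger(K,A)\cong H^2(\Gamma_K,A(\Kb))\oplus\Tors(K,B/A).
$$
The first summand is the torsion subgroup and the second is a
$\Q$-vector space. If $m=1$, then
$$
\Ger(K,A)\cong H^2(\Gamma_K,A(\Kb)).
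$$
Moreover, if $m=1$ and $X$ is any connected $K$-definable groupoid with
centre $A$, then $H^2(\Gamma_K,A(\Kb))$ acts simply transitively on the
classes of groupoids with the band of $X$.
\end{thm}

\begin{proof}
Let $A_n\subseteq\tau_nB$ be the Zariski closure of $\nabla_nA$. For
large $n$, the map $\nabla_n$ embeds $B/A$ in $\tau_nB/A_n$. Since $A_n$
maps onto $B$, the latter group is a quotient of the unipotent kernel of
$\tau_nB\to B$, and is torsion-free. Hence $B/A$ and its subgroup
$B(\Kb)/A(\Kb)$ are torsion-free. They are quotients of $B^0$ and
$B^0(\Kb)$ respectively, so they are uniquely divisible. Consequently
$\Tors(K,B/A)$ is a $\Q$-vector space, and by Fact~\ref{serre}
$$
H^2(\Gamma_K,A(\Kb))\xrightarrow{\ \sim\ }H^2(\Gamma_K,B(\Kb)).
$$
We have $\Tors(\Kb,B)=0$ by Fact~\ref{kolchin} and $\Ger(\Kb,B)=0$ by
Proposition~\ref{algtype}. So Theorem~\ref{exact} identifies
$H^2(\Gamma_K,B(\Kb))$ with $\Ger(K,B)$.

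Now consider the exact sequence of cohomology on $\D_K$,
$$
\Tors(K,B)\to\Tors(K,B/A)\to\Ger(K,A)\to\Ger(K,B).
$$
Its first map is zero, since $\Tors(K,B)=H^1(\Gamma_K,B(\Kb))$ is
torsion. By naturality, the composite of $e$ with its last map is an
isomorphism. This gives the direct sum, and shows that $e$ is an
isomorphism onto the torsion subgroup. The group $\Ger(\Kb/K,A)$
contains the image of $e$ and is torsion by Theorem~\ref{exact}, so the
two are equal.

If $m=1$, then $\Ger(\Kb/K,A)=\Ger(K,A)$ by Theorem~\ref{main}(1). The
last assertion follows from Theorem~\ref{exact}.
\end{proof}

\subsection{Two derivations: an example}\label{sec:two}

Theorem~\ref{main} does not extend to $m=2$, and the second summand in
Theorem~\ref{class} cannot be dropped.

\begin{prop}
Let $K$ be the algebraic closure of $\Q(t_1,t_2)$, with the derivations
$\delta_i=\partial/\partial t_i$. There is a connected $K$-definable
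groupoid, banded by the additive group of constants, that is not
eliminable.
\end{prop}

\begin{proof}
Let $\G_a$ act on the non-empty set
$$
W=\{(u,v)\mid\delta_1v-\delta_2u=1/(t_1t_2)\}
$$
by $h\cdot(u,v)=(u+\delta_1h,v+\delta_2h)$. The stabilisers are the
constants. The action is transitive, because a system $\delta_1h=a$,
$\delta_2h=b$ with $\delta_2a=\delta_1b$ is solvable in $\U$.

A $K$-definable torsor of the action groupoid would be a principal
homogeneous space of $\G_a$ with a $K$-definable map to $W$. By
Fact~\ref{kolchin}, $W$ would have a point over $K$. The average of its
Galois conjugates would be a point over
$\Q(t_1,t_2)\subseteq\Q((t_1))((t_2))$. But in this field the
coefficient of $t_1^{-1}t_2^{-1}$ in $\delta_1v-\delta_2u$ is always
zero.
\end{proof}

\appendix
\section{Cohomology and differential algebraic groups}

\begin{fact}[{\cite[III.3.5, IV.3.3, IV.3.4]{gir}}]\label{giraud}
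For an Abelian sheaf $A$ on a site, $H^1(A)$ classifies $A$-torsors and
$H^2(A)$ classifies gerbes banded by $A$. The zero class consists of the
gerbes that have a global object. If the set of classes of gerbes with a
given band is non-empty, then $H^2$ of the centre of the band acts on it
simply transitively.
\end{fact}

\begin{fact}[{\cite[I.2.2, I.3.4, I.5.9]{serre}}]\label{serre}
In positive degrees, the cohomology of a profinite group $\Gamma$ with
discrete coefficients is torsion, and it vanishes for uniquely divisible
modules. The following are equivalent: $\Gamma$ has cohomological
dimension at most one; $H^2(\Gamma,M)=0$ for all finite modules $M$;
every surjection of a profinite group onto $\Gamma$ splits.
\end{fact}

\begin{fact}[{\cite[Lemme~5.11]{bs}, \cite[Theorem~1.1]{bri}}]\label{brion}
An algebraic group $E$ over a field $K$ of characteristic zero has a
finite subgroup $F$, defined over $K$, with $E=E^0F$.
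\end{fact}

The theory of differentially closed fields of characteristic zero with
$m$ commuting derivations is $\omega$-stable and eliminates quantifiers
and imaginaries. Definably closed sets are differential fields, and
algebraic closure and independence of differential fields are the
field-theoretic ones \cite{mcg}. Below, $L$ is a differential subfield
of $\U$.

\begin{fact}[{Kolchin, \cite[VII.3]{kol}; see also \cite{pil-gal,lm}}]\label{kolchin}
Let $H$ be an algebraic group over $L$. Every $L$-definable principal
homogeneous space of $H(\U)$ is $L$-definably isomorphic to an algebraic
one, and the isomorphism classes are in bijection with
$H^1(\Gamma_L,H(\overline L))$.
\end{fact}

\begin{fact}[{Pillay, \cite[Corollary~4.2]{pil-found}}]\label{pillay}
A connected $L$-definable group embeds $L$-definably in an algebraic
group over $L$.
\end{fact}

For $m>1$ we need Fact~\ref{pillay} only in Theorem~\ref{class}. It is
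used in this generality in \cite{lt} too.

\begin{fact}[Prolongations, \cite{mar,ms}]\label{prol}
An algebraic group $H$ over $L$ has an $n$-th prolongation $\tau_nH$,
an algebraic group over $L$, with a surjective homomorphism
$\pi\colon\tau_nH\to H$ whose kernel is unipotent. The map
$\nabla_n\colon H\to\tau_nH$, which in affine charts lists the
derivatives of order at most $n$, is a definable homomorphism with
Zariski dense image and a section of $\pi$. These data are functorial
for algebraic homomorphisms over $\U$. A definable subgroup
$G\subseteq H$ is Kolchin closed, so for large $n$ it is the preimage
under $\nabla_n$ of the Zariski closure of $\nabla_nG$. For $m=n=1$ we
write $\tau$ and $\nabla$, and the kernel of $\pi$ is a vector group.
\end{fact}

\begin{fact}[Pierce and Pillay, \cite{pp}]\label{axiom}
Let $m=1$, let $S$ be an irreducible variety over $\U$, and let
$W\subseteq\tau S$ be an irreducible subvariety that projects dominantly
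to $S$. Then $\nabla s\in W$ for some $s\in S(\U)$.
\end{fact}

\end{document}
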